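\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sym}{{\sf sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\title{The analytic approximation theorem for curved L-infinity spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare smooth and real analytic derived geometry. We show that a smooth weak equivalence between analytic curved $L_\infty$ spaces with compact zero loci is a limit of analytic weak equivalences. We also show that a smooth $L_\infty$ space with compact zero locus has an analytic model as soon as it has one locally. This extends theorems of Whitney, Morrey and Grauert from compact manifolds to compact derived manifolds of any amplitude. The main ingredient is a global Artin approximation theorem for smooth solutions of arbitrary analytic equations: near a compact set, a smooth solution belongs to a versal analytic family of solutions if and only if its Taylor series are unobstructed.
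\end{abstract}

\keywords{$L_\infty$ space, Artin approximation, real analytic structure, derived differential geometry}

\maketitle

\section{Introduction}

\subsection{Smooth and analytic $L_\infty$ spaces}
Curved $L_\infty$ spaces go back to Costello~\cite{Cos}. We use the finite dimensional version studied by Amorim--Tu~\cite{AT} and Behrend--Liao--Xu~\cite{BLX1}, which is a model for derived manifolds~\cite{Car}. Thus an $L_\infty$ space $\bM=(M,\fg)$ is a manifold $M$ with a finite rank bundle $\fg=\fg_2\oplus\cdots\oplus\fg_d$ of curved $L_\infty$ algebras, with brackets $\mu_k$, $k\geq 0$. A morphism $\ff=(f,f^\sharp):\bM\to\bM'$ consists of a map $f:M\to M'$ and an $L_\infty$ homomorphism $f^\sharp:\fg\to f^*\fg'$. At a point $p$ of the zero locus $Z(\bM)=\mu_0^{-1}(0)$ one has the tangent complex
\[ T_p\bM=\big(T_pM\to\fg_2|_p\to\fg_3|_p\to\cdots\big).\]
The morphism $\ff$ is \emph{\'etale} at $p$ if it induces a quasi-isomorphism on $T_p\bM$. It is a \emph{weak equivalence} if it is \'etale at every zero and bijective on zero loci. Two $L_\infty$ spaces are \emph{equivalent} if a zigzag of weak equivalences joins them.

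These notions make sense with smooth data and with analytic data. In this paper ``analytic'' always means real analytic. Both versions are needed in practice. The local Maurer--Cartan models of gauge theory are given by convergent series (see~\cite{Tu}), while the usual global constructions use partitions of unity. One therefore wants to know how much is lost in passing from the analytic category to the smooth one.

For manifolds nothing is lost. Whitney~\cite{Wh} proved that an analytic structure exists, and Morrey~\cite{Mor} and Grauert~\cite{Gr} proved that it is unique up to isomorphism. Uniqueness follows by approximating a diffeomorphism by an analytic map. This argument breaks down for $L_\infty$ spaces, because a morphism is a solution of nonlinear equations which are usually singular, and an approximation of it is no longer a morphism. Our first main result is that the classical statements nevertheless hold.

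\begin{thm}\label{thm:main}
\hfill
\begin{itemize}
\item[\textbf{(a)}] Let $\bM$ and $\bM'$ be analytic $L_\infty$ spaces with compact zero loci, and let $\ff:\bM\to\bM'$ be a smooth weak equivalence. Then on some open neighborhood $U$ of $Z(\bM)$ the morphism $\ff$ is a $C^\infty$ limit of analytic weak equivalences $\bM|_U\to\bM'$, each joined to $\ff$ by a smooth path of weak equivalences. In particular, if $\bM$ and $\bM'$ are smoothly equivalent then they are analytically equivalent.
\item[\textbf{(b)}] Let $\bM$ be a smooth $L_\infty$ space with compact zero locus. Assume that every zero has a neighborhood which is smoothly equivalent to an analytic $L_\infty$ space. Then a neighborhood of $Z(\bM)$ is smoothly isomorphic to an analytic $L_\infty$ space.
\end{itemize}
\end{thm}

So, for compact zero loci, analytic $L_\infty$ spaces up to analytic equivalence are in bijection with locally analytic smooth $L_\infty$ spaces up to smooth equivalence. There is no assumption on the amplitude or on the singularities. The zero scheme may be non-reduced, and its singularities may be non-isolated and vary in moduli. The local assumption in (b) is needed, since a smooth function can vanish exactly on a Cantor set.

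The second main result, from which we deduce the first, concerns arbitrary analytic equations. An \emph{analytic system} over an analytic manifold $M$ is an analytic submersion $Y\to M$ together with a locally finitely generated sheaf of ideals $\cJ$ of analytic functions on $Y$. In local coordinates it is a finite set of equations $F(x,y)=0$, with $x\in\R^n$ and $y\in\R^N$. A section $\sigma$ of $Y$ is a \emph{solution} if $\sigma^*\cJ=0$. A smooth section is a \emph{formal solution along} a closed set $X\subset M$ if its Taylor series $\hat\sigma$ at each point of $X$ satisfies the equations. At such a point, taken as the origin, we have the tangent module
\[ T(\hat\sigma)=\big\{v\in\R[[x]]^N \;:\; \partial_yF(x,\hat\sigma)\,v=0\big\}.\]
We say that $\sigma$ is \emph{unobstructed} there if every $v\in T(\hat\sigma)$ extends to a solution $\hat\sigma+\tau v+\tau^2v_2+\cdots$ in $\R[[x,\tau]]^N$. Suppose now that $\Phi(x,s)$ is analytic, that $F(x,\Phi(x,s))=0$, and that $\hat\sigma=\Phi(x,\hat a(x))$ for a formal series $\hat a$. The columns of $\partial_s\Phi(x,\hat a)$ lie in $T(\hat\sigma)$, and we call $\Phi$ \emph{versal} at the point if they generate this module. Neither notion depends on the coordinates or on the generators of $\cJ$.

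\begin{thm}\label{thm:main2}
Let $(Y,\cJ)$ be an analytic system over $M$, let $\sigma$ be a formal solution along a closed set $X$, and let $K\subset X$ be compact. The following are equivalent.
\begin{itemize}
\item[(i)] $\sigma$ is unobstructed at every point of $K$.
\item[(ii)] There are an open set $U\supset K$, a smooth map $a:U\to\R^m$, an open neighborhood $W\subset M\times\R^m$ of its graph, and an analytic map $\Phi:W\to Y$ over $M$ with $\Phi^*\cJ=0$, such that at every point of $X\cap U$ the sections $\sigma$ and $\Phi(x,a(x))$ have the same Taylor series and $\Phi$ is versal.
\end{itemize}
In particular, taking $X=M$, a smooth solution which is unobstructed on $K$ is a $C^\infty$ limit of analytic solutions on a neighborhood of $K$.
\end{thm}

When there are no equations, this is the classical approximation of smooth maps by analytic maps. When the equations are linear in $y$, every solution is unobstructed, and one recovers Malgrange's theorem~\cite{Mal} that smooth germs are flat over analytic germs. For $X=K$ one obtains a nonlinear Whitney extension theorem: an unobstructed formal solution along a compact set is the jet of a smooth solution. For Nash equations on a compact Nash manifold, combining the theorem with~\cite{CRS} shows that unobstructed smooth solutions are limits of Nash solutions.

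Some hypothesis is necessary for approximation. The equation $y_1y_2=0$ on a circle is solved by any two nonzero smooth functions with disjoint supports, while every analytic solution has $y_1\equiv0$ or $y_2\equiv0$. Such a solution is a morphism from the circle to the $L_\infty$ space on $\R^2$ with curvature $y_1y_2$, so Theorem~\ref{thm:main}(a) does not extend to all morphisms. We use compactness to keep the number of parameters finite, and we do not know whether the approximation statements hold without it.

\subsection{About the proofs}
The local case of Theorem~\ref{thm:main2} is proved by induction on $\dim M$. As in Artin's work~\cite{Art}, we divide by a Weierstrass polynomial $q$ to get a system in one variable fewer. We use a variant of the form given to this step by Drinfeld~\cite{Dr}, since it preserves unobstructedness.

For smooth solutions the induction meets a real difficulty. A smooth function carries no information at the non-real roots of $q$, so a smooth solution of the old system does not give a solution of the new one. Moreover the coefficients of $q$ are only smooth, and no {\L}ojasiewicz inequality controls how the roots approach the real axis. We deal with this by proving a stronger statement, about solutions modulo functions that vanish to infinite order with respect to a H\"older continuous weight. We order the roots by weight and correct the solution at one root at a time, using the induction hypothesis once for each root.

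To pass from the local statement to the global one, we glue the parameter spaces of local families. Comparing two families is again an unobstructed analytic problem, whose tangent module is a syzygy of the original one. By Hilbert's syzygy theorem this process stops. Theorem~\ref{thm:main} then follows because \'etale morphisms are unobstructed solutions of the $L_\infty$ morphism equations. In this last step we also use the inverse function theorem and the minimal charts of~\cite{AT}.

\subsection{Other related works}
P{\l}oski~\cite{Pl} proved that a formal solution at a point belongs to an analytic family. Tougeron~\cite{Tou} proved that it is the Taylor series of some smooth solution, and Belitskii--Boix--Kerner~\cite{BBK} obtained related results for other filtrations. These theorems are local, and they do not parametrize a given smooth solution.

The global comparison of smooth and analytic singularities was studied by Shiota~\cite{Sh}. Fichou--Shiota~\cite{FS} showed that smooth equivalence implies analytic equivalence for functions with normal crossings, and Baro--Fernando--Ruiz~\cite{BFR} proved approximation theorems for Nash sets with monomial singularities. We know of no earlier result of this kind for derived manifolds. Our versal families play a role similar to that of dominating sprays in Oka theory~\cite{For}. Within the smooth category, weak equivalences were inverted near the whole zero locus by Behrend--Liao--Xu~\cite{BLX2}, and we use their result to shorten zigzags.

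\subsection{Organization of the paper}
Section~\ref{sec:formal} treats formal solutions and versal families. Section~\ref{sec:local} proves the local case of Theorem~\ref{thm:main2}, and Section~\ref{sec:gluing} proves the global case. Section~\ref{sec:spaces} contains the proof of Theorem~\ref{thm:main}.

\section{Unobstructed formal solutions}\label{sec:formal}

In this section $\cF=\R[[x]]$ with $x=(x_1,\ldots,x_n)$, and $F=(F_1,\ldots,F_r)$ is an analytic germ at $(0,y_0)\in\R^n\times\R^N$. We fix a formal solution $\hat y\in\cF^N$ with $\hat y(0)=y_0$.

\subsection{Versal families}
A \emph{deformation} of $\hat y$ is a solution $y\in\R[[x,\tau]]^N$, where $\tau$ is a finite set of variables, such that $y|_{\tau=0}=\hat y$. A \emph{first order deformation} is an expression $\hat y+\tau v$ with $v\in T(\hat y)$, that is, a solution modulo $\tau^2$.

A \emph{family through} $\hat y$ is a pair $(\Phi,\hat a)$, with $\hat a\in\cF^m$ and $\Phi(x,s)$ an analytic germ at $(0,\hat a(0))$, such that $F(x,\Phi)=0$ and $\Phi(x,\hat a)=\hat y$. Since $(x,\tau)\mapsto(x,\hat a+\tau)$ is a formal change of coordinates, the condition $F(x,\Phi)=0$ says exactly that $\Phi(x,\hat a+\tau)$ is a deformation of $\hat y$.

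\begin{lem}\label{lem:lift}
Let $(\Phi,\hat a)$ be a versal family through $\hat y$. Then $\hat y$ is unobstructed, and every deformation $y$ of $\hat y$ equals $\Phi(x,b)$ for some $b\in\R[[x,\tau]]^m$ with $b|_{\tau=0}=\hat a$. The part of $b$ linear in $\tau$ can be taken to be any lift of that of $y$.
\end{lem}
\begin{proof}
The vector $\partial_s\Phi(x,\hat a)\beta$ is tangent to the deformation $\Phi(x,\hat a+\tau\beta)$, which gives the first claim. Suppose that $y\equiv\Phi(x,b)$ modulo $(\tau)^k$, where $k\geq1$. Both sides are solutions, so the coefficients of degree $k$ in $\tau$ of their difference lie in $T(\hat y)$. Adding to $b$ any lifts of these terms gives the congruence modulo $(\tau)^{k+1}$.
\end{proof}

\begin{prop}\label{prop:open}
Let $(\Phi,\hat a)$ be a versal family through $\hat y$, and let $a$ be a smooth germ with Taylor series $\hat a$. Then $\Phi$ is versal for the solution $\Phi(x,a(x))$ at every point near $0$. If $\cF^N/T(\hat y)$ is free, then $\partial_s\Phi$ has constant rank near $(0,a(0))$.
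\end{prop}
\begin{proof}
Let $R$ be the ring of analytic germs at $(0,a(0))$. We regard $\cF$ as the quotient of $\widehat R$ by the regular sequence $s-\hat a$. By versality, the complex
\[ R^m\xrightarrow{\;\partial_s\Phi\;}R^N\xrightarrow{\;\partial_yF(x,\Phi)\;}R^r\]
becomes exact in the middle after tensoring with $\cF$. Nakayama's lemma, applied to one element of the regular sequence at a time, shows that it is already exact in the middle. As $R$ is regular, it extends to a finite free resolution $(P_\bullet,\phi_\bullet)$ of the cokernel $C$ of the last map. The homology of $P_\bullet\otimes\cF$ is the Koszul homology of $s-\hat a$ on $\widehat C$. It vanishes in degree one, hence in all positive degrees \cite[Section 1.6]{BH}.

Substituting $s=a(x)$ in the matrices $\phi_j$ gives a complex of smooth matrices near $0$. We apply the Buchsbaum--Eisenbud criterion (\cite{BE}, \cite[Section 1.4]{BH}). It says that the Taylor expansion of this complex at a point is exact in positive degrees if and only if, for each $j\geq1$, the minors of $\phi_j$ of size $\sum_{i\geq j}(-1)^{i-j}\operatorname{rank}P_i$ generate the unit ideal or an ideal of height at least $j$.

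This condition is open. Indeed, a proper ideal of $\cF$ has height at least $j$ if and only if its restriction $I$ to some $j$-dimensional linear subspace has finite colength. Moreover $I$ has colength at most $D$ if and only if $I+\fm^{D+1}$ does, where $\fm$ is the maximal ideal, and this is an open condition on the $D$-jets of the generators. So the Taylor complexes at nearby points are exact in positive degrees. Exactness in degree one is versality.

Finally, put $C'=\operatorname{coker}\partial_s\Phi$. We have $C'\otimes\cF=\cF^N/T(\hat y)$, and the higher groups $\operatorname{Tor}^R_i(C',\cF)$ vanish. If $C'\otimes\cF$ is free, it follows that $\operatorname{Tor}_1^R(C',\R)=0$. Then $C'$ is free, so $\partial_s\Phi$ has constant rank.
\end{proof}

\subsection{Reduction to independent equations}
For the rest of this section we assume that $\hat y$ is unobstructed. Let $L$ be the fraction field of $\cF$, and let $\rho$ be the rank of $\partial_yF(x,\hat y)$ over $L$. After reordering, put $f=(F_1,\ldots,F_\rho)$ and $y=(y',y'')$ with $y'\in\R^\rho$, in such a way that
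\[\delta:=\det\partial_{y'}f\qquad\text{satisfies}\qquad\delta(x,\hat y)\neq0.\]
If $\rho=0$ we put $\delta=1$.

\begin{lem}\label{lem:ci}
The systems $F=0$ and $f=0$ have the same tangent module at $\hat y$, the same deformations of $\hat y$, and the same families through $\hat y$.
\end{lem}
\begin{proof}
The tangent modules agree by the choice of $\rho$. Regard the series $F_j(x,\hat y+u)$ as elements of $\cF[[u]]\subset L[[u]]$. The formal implicit function theorem gives $L[[u]]/(f)=L[[u'']]$. Suppose the image of some $F_j$ in this ring is nonzero, and let $P(u'')$ be its lowest order form. Substituting a solution $u=\tau v+\cdots$ of $F=0$ gives $P(v'')=0$. By unobstructedness this holds for all $v\in T(\hat y)$. These vectors $v''$ form a real vector space containing an $L$-basis of $L^{N-\rho}$, so $P=0$, a contradiction. Thus every $F_j$ lies in $(f)L[[u]]$, and vanishes on every deformation that solves $f=0$. The claim about families follows.
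\end{proof}

We therefore replace $F$ by $f$ from now on.

\subsection{Elimination of a variable}\label{subsec:elim}
Assume that $\delta(0,y_0)=0$, which forces $n\geq1$. After a linear change of coordinates we write $x=(\xi,t)$, with $\xi\in\R^{n-1}$, so that $\delta(x,\hat y)|_{\xi=0}$ has finite order $d\geq1$ in $t$.

Consider the affine space of pairs $z=(q,p)$, where $q\in\R[t]$ is monic of degree $d$ and $p\in\R[t]^N$ has degree less than $3d$. Let $\hat q$ be the Weierstrass polynomial of $\delta(x,\hat y)$, and divide:
\[\hat y=\hat p+\hat q^{\,3}\hat h .\]
Then $\hat z=(\hat q,\hat p)$ is a formal series in $\xi$. Its constant term is $z_0=(t^d,p_0)$, where $p_0(0)=y_0$.

Let $B$ be the adjugate matrix of $\partial_{y'}f$, and put $\Gamma_1=\delta$ and $\Gamma_3=Bf$. For $(\xi,z)$ near $(0,z_0)$, the functions $\Gamma_j(\xi,t,p(t))$ are holomorphic in $t$ on a fixed disc containing the roots of $q$. Weierstrass division gives
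\begin{equation}\label{eq:division}
\Gamma_j(x,p)=q^j\,e_j(x,z)+G_j(\xi,z),\qquad j=1,3.
\end{equation}
Here $e_j$ is analytic, and $G_j$ is polynomial in $t$, of degree less than $jd$, with analytic coefficients. We write $G(\xi,z)$ for the collection of all these coefficients, so $G=0$ is an analytic system in $n-1$ variables. Note that $e_1(0,z_0)\neq0$, because $\delta(0,t,p_0(t))$ has order $d$.

For $u=(u',u'')\in\R^N$, Taylor expansion of $f$ at $p$ gives
\begin{equation}\label{eq:taylor}
B(x,p)\,f\big(x,\,p+(q^2u',q^3u'')\big)=G_3+q^2G_1u'+q^3E(x,z,u),
\end{equation}
where
\[E=e_3+e_1u'+(B\,\partial_{y''}f)(x,p)\,u''+q\cdot(\text{an analytic function}).\]

Since $\Gamma_j(x,\hat p)\equiv\Gamma_j(x,\hat y)\equiv0$ modulo $\hat q^{\,j}$, uniqueness of formal division gives $G(\xi,\hat z)=0$. Put $\hat u=(\hat q\hat h',\hat h'')$. Then \eqref{eq:taylor} gives $E(x,\hat z,\hat u)=0$. At the point $(0,z_0,\hat u(0))$ the matrix $\partial_{u'}E$ is $e_1(0,z_0)$ times the identity. Near that point the equation $E=0$ therefore has a unique analytic solution $u'=\Upsilon(x,z,u'')$. We define
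\[\Psi(x,z,u'')=p+\big(q^2\,\Upsilon(x,z,u''),\;q^3u''\big),\]
so that $\hat y=\Psi(x,\hat z,\hat h'')$.

\begin{prop}\label{prop:elim}
The solution $\hat z$ of $G=0$ is unobstructed. If $(\Theta,\hat b)$ is a versal family through $\hat z$, then
\[\Phi(x,b,u'')=\Psi\big(x,\Theta(\xi,b),u''\big),\qquad \hat a=(\hat b,\hat h''),\]
is a versal family through $\hat y$.
\end{prop}
\begin{proof}
We start with two observations, valid both for deformations and for first order deformations.

First, if $z$ deforms the solution $\hat z$ and $u''$ is any series reducing to $\hat h''$, then $y=\Psi(x,z,u'')$ deforms $\hat y$. Indeed, \eqref{eq:taylor} gives $B(x,p)f(x,y)=0$. Hence $\delta(x,p)f(x,y)=0$, and $\delta(x,p)=qe_1$ is not a zero divisor.

Second, let $y$ deform $\hat y$. Let $q$ be the Weierstrass polynomial of $\delta(x,y)$ and divide $y=p+q^3h$. Exactly as for $\hat y$, the pair $z(y)=(q,p)$ solves $G=0$, and $y=\Psi(x,z(y),h'')$.

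The first observation shows that $\Phi$ is a family. The second one, together with the versality of $\Theta$, shows that every first order deformation of $\hat y$ is obtained by varying $\hat b$ and $\hat h''$ to first order. So $\Phi$ is versal.

It remains to extend a first order deformation $z_1=(q_1,p_1)$ of $\hat z$. Put $y_1=\Psi(x,z_1,\hat h'')$, extend it to a deformation $y$ of $\hat y$, and write $z(y)=(q,p)$ and $y=p+q^3h$. We have $\delta(x,y_1)\equiv q_1e_1$ modulo $q_1^2$, so $q\equiv q_1$ modulo $\tau^2$. Uniqueness of division then gives
\[p_1\equiv p+(\tau q^2\pi,0)\pmod{\tau^2}\]
for a vector $\pi$ of polynomials in $t$ of degree less than $d$. Call the right hand side $\tilde p$. Then $(q,\tilde p)$ extends $z_1$, and
\[y=\tilde p+\big(q^2(qh'-\tau\pi),\;q^3h''\big).\]
Thus $\delta(x,\tilde p)\equiv\delta(x,y)\equiv0$ modulo $q$, so $G_1$ vanishes at $(q,\tilde p)$. By \eqref{eq:taylor}, $G_3$ is then divisible by $q^3$, so it vanishes as well.
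\end{proof}

\section{Parametrization of smooth solutions}\label{sec:local}

In this section we prove the local case of Theorem~\ref{thm:main2}, in a stronger form that is suited to induction on the dimension.

\subsection{Weights}
A \emph{weight} is a germ at $0\in\R^n$ of a H\"older continuous function $\omega\geq0$ with $\omega(0)=0$. We write $h=O(\omega^\infty)$ if there is one neighborhood of $0$ on which $|h|\leq C_\ell\,\omega^\ell$ for every $\ell$. The smooth germs with this property form an ideal $I_\omega$, and they are flat at $0$. If $\omega$ is the distance to a closed set $X$ containing $0$, then $I_\omega$ is the ideal of germs flat along $X$. For vectors and polynomials, membership in an ideal is meant coefficientwise.

\begin{thm}\label{thm:local}
Let $\omega$ be a weight and let $\sigma$ be a smooth germ with $F(x,\sigma)\in I_\omega$. Assume that its Taylor series $\hat y$ at $0$ is unobstructed. Then there are a versal family $(\Phi,\hat a)$ through $\hat y$ and a smooth germ $a$, with Taylor series $\hat a$, such that
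\[\sigma-\Phi(x,a)\in I_\omega .\]
\end{thm}

We first collect some elementary facts. A smooth function on $\{\omega>0\}$ is called \emph{moderate} if it and each of its derivatives is bounded by a constant times some negative power of $\omega$.

\begin{lem}\label{lem:weights}
\hfill
\begin{itemize}
\item[\textbf{(a)}] If $h$ is moderate on $\{\omega>0\}$ and $h=O(\omega^\infty)$, then all its derivatives are $O(\omega^\infty)$, and its extension by zero lies in $I_\omega$. In particular $I_\omega$ is stable under differentiation.
\item[\textbf{(b)}] If $\lambda$ and $\mu$ are weights, there is a moderate function on $\{\lambda>0\}$ which equals $1$ where $\mu\leq\lambda/4$ and equals $0$ where $\mu\geq\lambda/3$.
\item[\textbf{(c)}] Let $q$ be a monic polynomial in $t=x_n$ whose coefficients are smooth functions of the other variables. If $h$ is smooth and $qh\in I_\omega$, then $h\in I_\omega$.
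\end{itemize}
\end{lem}
\begin{proof}
Let $\alpha$ be a H\"older exponent of the weights involved.

For (a), use the interpolation inequality
\[|\partial^\gamma h(x)|\leq C\big(r^{-|\gamma|}\sup|h|+r\sup|D^{|\gamma|+1}h|\big)\]
on the ball of radius $r=\omega(x)^\ell$ about $x$. If $\ell>1/\alpha$ and $\omega(x)$ is small, then $\omega$ is comparable to $\omega(x)$ on this ball. As $\ell$ is arbitrary, $\partial^\gamma h=O(\omega^\infty)$. By H\"older continuity, all derivatives then decay faster than any power of the distance to $\{\omega=0\}$. So the extension by zero is smooth.

For (b), the distances from $x$ to the closed sets $\{\mu\leq\lambda/4\}$ and $\{\mu\geq\lambda/3\}$ add up to at least $c\lambda(x)^{1/\alpha}$. The standard cutoff function separating two closed sets has $k$-th derivatives bounded by a constant times the $(-k)$-th power of this sum \cite[Corollary 1.4.11]{Hor}.

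For (c), fix $\ell>1/\alpha$, and let $\epsilon>0$ be small with $\epsilon\geq\omega(x)$. The segment of length $\epsilon^\ell$ from $x$ in the $t$ direction contains a point where $|q|\geq c\,\epsilon^{\ell\deg q}$. At that point $\omega\leq C\epsilon$, so $h$ is $O(\epsilon^\infty)$ there. Since $h$ is Lipschitz, $|h(x)|\leq C_\ell\,\epsilon^\ell$. Now let $\epsilon$ decrease to $\omega(x)$.
\end{proof}

\subsection{Adapted pairs}
We prove Theorem~\ref{thm:local} by induction on $n$, for all systems and all weights at once. By Lemma~\ref{lem:ci} we may replace $F$ by $f$.

Suppose first that $\delta(0,y_0)\neq0$. Then $f$ is an invertible matrix times $y'-\varphi(x,y'')$ for an analytic $\varphi$, and we take $\Phi(x,s)=(\varphi(x,s),s)$ and $a=\sigma''$. This covers the case $n=0$. We may thus assume that we are in the situation of Subsection~\ref{subsec:elim}, and that the theorem holds in dimension $n-1$.

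\begin{defi}
A smooth germ $z(\xi)=(q,p)$ with Taylor series $\hat z$ is \emph{adapted} if, in the ring of smooth germs in $x$,
\[\delta(x,\sigma)\in(q)+I_\omega,\qquad \sigma-p\in(q^3)+I_\omega .\]
\end{defi}

Adapted germs exist by Malgrange's preparation and division theorems~\cite{Mal}. If $z$ is adapted, then \eqref{eq:division} and $f(x,\sigma)\in I_\omega$ show that
\begin{equation}\label{eq:realdiv}
G_j(\xi,z(\xi))\in(q^j)+I_\omega,\qquad j=1,3,
\end{equation}
where the left hand side is regarded as a function of $(\xi,t)$. This does not force $G$ to vanish, even if $\omega=0$. We now determine what it does imply.

For complex $\zeta$ near $0$ put
\[w(\xi,\zeta)=|\operatorname{Im}\zeta|+\omega(\xi,\operatorname{Re}\zeta).\]
Given an adapted $z$, let $\lambda_1(\xi)\leq\cdots\leq\lambda_d(\xi)$ be the values of $w$ at the roots of $q(\xi,\cdot)$, counted with multiplicity, and put $\lambda_0=0$. If the coefficients of two monic polynomials of degree $d$ are bounded and differ by at most $\epsilon$, then their roots can be matched to within $C\epsilon^{1/d}$. Hence each $\lambda_k$ is a weight on $\R^{n-1}$.

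\begin{lem}\label{lem:small}
Let $z$ be adapted and $1\leq k\leq d$. For each $\xi$, let $q_k$ be a monic factor of $q(\xi,\cdot)$ whose roots are $k$ roots with the smallest values of $w$. Then the remainder of $G_j(\xi,z(\xi))$ modulo $q_k^{\,j}$ is $O(\lambda_k^\infty)$.
\end{lem}
\begin{proof}
Using \eqref{eq:realdiv}, write $G_j=q^jh+h_1$ with $h$ smooth and $h_1\in I_\omega$. Fix $\xi$ and $\epsilon\in(0,1)$ with $\epsilon\geq\lambda_k(\xi)$. The constants below do not depend on either. Put $P=q_k^{\,j}$, and let $D$ be the union of the discs of radius $\epsilon$ about the roots of $q_k$. The remainder is
\[\frac1{2\pi i}\int_{\partial D}\frac{G_j(\zeta)}{P(\zeta)}\cdot\frac{P(\zeta)-P(t)}{\zeta-t}\,d\zeta ,\]
and $|P|\geq\epsilon^{3d}$ on $\partial D$.

Let $D'$ be a component of $D$, and let $t_0$ be the real part of a root of $q_k$ in $D'$. Then $\omega(\xi,t_0)\leq\epsilon$, and $D'$ lies within distance $(2d+1)\epsilon$ of $t_0$. Let $h^{[\ell]}$ be the Taylor polynomial of degree $\ell$ of $h(\xi,\cdot)$ at $t_0$. The polynomial $G_j-q^jh^{[\ell]}$ has bounded coefficients. Its derivatives of order at most $\ell$ at $t_0$ are those of $h_1$, so they are $O(\epsilon^\infty)$ by Lemma~\ref{lem:weights}(a). This polynomial is therefore $O(\epsilon^{\ell+1})$ on $D'$.

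Since $P$ divides $q^j$, subtracting $q^jh^{[\ell]}$ from $G_j$ does not change the integral over $\partial D'$. So the remainder is $O(\epsilon^{\ell+1-3d})$ for every $\ell$. Finally let $\epsilon$ decrease to $\lambda_k(\xi)$.
\end{proof}

\subsection{Correction at the roots}
The following is the main step of the proof.

\begin{prop}\label{prop:exchange}
There are a versal family $(\Theta,\hat b)$ through $\hat z$ and a smooth germ $b(\xi)$, with Taylor series $\hat b$, such that $\Theta(\xi,b(\xi))$ is adapted.
\end{prop}
\begin{proof}
Say that an adapted $z$ has \emph{level} $k$ if $G(\xi,z)\in I_{\lambda_k}$, where $\lambda_k$ is computed from $z$. By Lemma~\ref{lem:small}, every adapted germ has level $d$.

Let $z$ have level $k\geq1$, and put $\lambda=\lambda_k$ and $\mu=\lambda_{k-1}$. By Proposition~\ref{prop:elim} we can apply Theorem~\ref{thm:local} in dimension $n-1$ to the system $G$ and the weight $\lambda$. This gives a versal family $(\Theta,\hat b)$ and an exact solution
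\[z^*=(q^*,p^*)=\Theta(\xi,b(\xi)),\qquad z^*-z\in I_\lambda .\]
We will construct from $z$ and $z^*$ an adapted germ $\tilde z$, which has level $k-1$ if $k\geq2$ and equals $z^*$ if $k=1$. The proposition then follows by descending induction on $k$.

\medskip
\emph{Step 1: construction of $\tilde z$.} By H\"older continuity of $w$ there are $c,\alpha>0$ such that
\begin{equation}\label{eq:gap}
w(\xi,\zeta_1)\leq\lambda/2\ \text{ and }\ w(\xi,\zeta_2)\geq\lambda\quad\Longrightarrow\quad|\zeta_1-\zeta_2|\geq c\lambda^{1/\alpha}.
\end{equation}
On the open set $\Omega=\{\mu<\lambda/2\}$ we factor $q=q_-q_+$. Here $q_-$ has the $k-1$ roots with $w\leq\mu$, and $q_+$ has the other roots, at which $w\geq\lambda$. The roots of $q^*$ are within $O(\lambda^\infty)$ of those of $q$. So by \eqref{eq:gap}, for $\xi\in\Omega$ near $0$, there is a corresponding factorization $q^*=q^*_-q^*_+$ with $q^*_\pm-q_\pm=O(\lambda^\infty)$.

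All four factors are real, since $w$ is invariant under conjugation. The resultants of the pairs $(q_-,q_+)$, $(q^*_-,q^*_+)$ and $(q_-,q^*_+)$ are bounded below by a constant times a power of $\lambda$. The Jacobian determinant of multiplication of two monic polynomials is their resultant, up to sign. Hence the four factors are smooth on $\Omega$, and each of their derivatives is bounded by a constant times a negative power of $\lambda$.

Define $z^\flat=(q^\flat,p^\flat)$ on $\Omega$, using the Chinese remainder theorem, by
\[q^\flat=q_-q^*_+,\qquad p^\flat\equiv p\pmod{q_-^3},\qquad p^\flat\equiv p^*\pmod{(q^*_+)^3}.\]
Then
\[q^\flat-q=q_-r_1,\qquad p^\flat-p=q_-^3r_3,\]
where $r_1=q_+^*-q_+$, and $r_3$ solves $q_-^3r_3\equiv p^*-p$ modulo $(q^*_+)^3$. By Cramer's rule and the bounds on resultants, the coefficients of $r_1$ and $r_3$ are $O(\lambda^\infty)$, and their derivatives are bounded by negative powers of $\lambda$.

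Let $\chi(\xi)$ be the cutoff function of Lemma~\ref{lem:weights}(b) for $\lambda$ and $\mu$. By part (a) of that lemma, $\chi r_j$ and $\chi q_-^jr_j$, extended by zero, have coefficients in $I_\lambda$. We set
\[\tilde z=(\tilde q,\tilde p)=z+\chi\,(z^\flat-z).\]
Thus $\tilde z-z\in I_\lambda$, and $\tilde z$ is a smooth germ with Taylor series $\hat z$. If $k=1$, then $\mu=0$, $q_-=1$ and $\chi=1$, so $\tilde z=z^*$.

\medskip
\emph{Step 2: $\tilde z$ is adapted.} Regard $\lambda$ as a weight on $\R^n$, and let $\psi(\xi,t)$ be the cutoff function for $\lambda$ and $\omega$. For $j=1,3$ write
\[\chi q_-^jr_j=q^j\cdot\frac{\psi\chi r_j}{q_+^j}+(1-\psi)\chi q_-^jr_j .\]
On the support of $\psi\chi$ we have $w(\xi,t)=\omega\leq\lambda/3$. By \eqref{eq:gap}, $|q_+|$ is bounded below there by a constant times a power of $\lambda$. So the fraction lies in $I_\lambda$, and in particular it vanishes at $0$. The last term lies in $I_\lambda$ and vanishes where $\omega\leq\lambda/4$, so it lies in $I_\omega$.

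It follows that $\tilde q$ is congruent modulo $I_\omega$ to $q$ times a unit, and that $\tilde p-p\in(q^3)+I_\omega$. Since $z$ is adapted, so is $\tilde z$.

\medskip
\emph{Step 3: for $k\geq2$, $\tilde z$ has level $k-1$.} Let $\tilde\mu$ be the weight $\lambda_{k-1}$ computed from $\tilde z$. We must show that $G(\xi,\tilde z)=O(\tilde\mu^\infty)$. Since $z$ has level $k$ and $\tilde z-z\in I_\lambda$, we have
\[G(\xi,\tilde z)=O(\lambda^\infty),\qquad\tilde\mu-\mu=O(\lambda^\infty).\]
This settles the region where $\mu\geq\lambda/4$, because there $\tilde\mu\geq\lambda/8$ near the origin.

Where $\mu<\lambda/4$ we have $\tilde z=z^\flat$. The roots of $q^*_+$ have $w\geq\lambda-O(\lambda^\infty)>\mu$, so $\tilde\mu=\mu$. Read \eqref{eq:division} as an identity of holomorphic functions of $t$. The congruences defining $p^\flat$ then give
\begin{align*}
G_j(\xi,z^\flat)&\equiv G_j(\xi,z)\pmod{q_-^j},\\
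G_j(\xi,z^\flat)&\equiv G_j(\xi,z^*)=0\pmod{(q^*_+)^j}.
\end{align*}
The first residue is $O(\mu^\infty)$ by Lemma~\ref{lem:small}. Recovering $G_j(\xi,z^\flat)$ from its two residues costs a fixed negative power of $\lambda$. Since $\mu\leq\lambda$, we get $G(\xi,\tilde z)=O(\mu^\infty)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $z=(q,p)=\Theta(\xi,b)$ be as in Proposition~\ref{prop:exchange}. Write $\sigma\equiv p+q^3h$ modulo $I_\omega$, with $h$ smooth. The Taylor series of $h$ is $\hat h$. Put $u=(qh',h'')$. Since $G(\xi,z)=0$, Equation~\eqref{eq:taylor} gives
\[q^3E(x,z,u)=B(x,p)\,f(x,p+q^3h)\in I_\omega .\]
By Lemma~\ref{lem:weights}(c), $E(x,z,u)\in I_\omega$. As $E$ is an invertible matrix times $u'-\Upsilon$, we get $u'\equiv\Upsilon(x,z,h'')$ modulo $I_\omega$. Therefore
\[\sigma\equiv\Psi\big(x,\Theta(\xi,b),h''\big)\pmod{I_\omega}.\]
We conclude by Proposition~\ref{prop:elim}, with $a=(b,h'')$.
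\end{proof}

\section{Gluing of versal families}\label{sec:gluing}

In this section we prove Theorem~\ref{thm:main2}. We use the following standard consequences of Grauert's embedding theorem~\cite{Gr}. On an analytic manifold, smooth functions are $C^\infty$ limits of analytic functions on compact sets, smooth vector bundles are isomorphic to analytic ones, and analytic subbundles have analytic complements.

\subsection{Versal charts}
Let $\sigma$ be a formal solution of $(Y,\cJ)$ along $X$, and let $K\subset X$ be compact.

\begin{defi}
A \emph{versal chart} for $\sigma$ near $K$ is a triple $(W,\Phi,s)$ consisting of an analytic submersion $W\to U$ to a neighborhood of $K$, an analytic map $\Phi:W\to Y$ over $M$ with $\Phi^*\cJ=0$, and a smooth section $s:U\to W$. We require that, at each point of $X\cap U$, the sections $\Phi\circ s$ and $\sigma$ have the same Taylor series and $\Phi$ is versal. The chart is \emph{Euclidean} if $W$ is open in some $M\times\R^m$.
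\end{defi}

\begin{lem}\label{lem:straight}
Let $\pi:W'\to W$ be an analytic map of manifolds over $M$, and let $s'$ be a smooth section of $W'$ near $K$. Assume that $\pi$ is a submersion along $s'(K)$ and that $s'^*\ker d\pi$ is trivial of rank $l$ near $K$. Then there is an analytic map $u:W'\to\R^l$ such that $(\pi,u)$ maps a neighborhood of $s'(K)$ isomorphically onto an open subset of $W\times\R^l$.

In particular, if $\sigma$ has a versal chart near $K$, then it has a Euclidean one.
\end{lem}
\begin{proof}
Choose a smooth $u$ whose differential trivializes $\ker d\pi$ along $s'(K)$, and replace it by a $C^1$ close analytic map. Then $(\pi,u)$ is a local isomorphism along the compact set $s'(K)$. It is injective on this set, hence on a neighborhood of it.

Given a versal chart, choose an analytic vector bundle $V$ near $K$ such that $V\oplus s^*T_{W/M}$ is trivial of constant rank. Replace $W$ by $W\times_MV$ and $s$ by $(s,0)$. Now apply the first part to the projection to $M$.
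\end{proof}

\subsection{Comparison of two charts}
Let $(W_i,\Phi_i,s_i)$, $i=1,2$, be Euclidean versal charts over neighborhoods $U_i$ of compact sets $K_i\subset X$, with fibers of dimension $m_i$. The equation
\[\Phi_1(w_1)=\Phi_2(w_2)\]
defines an analytic system on $W_1\times_MW_2$ over $U_1\cap U_2$, which we call the \emph{comparison system}. The pair $(s_1,s_2)$ is a formal solution of it along $X\cap U_1\cap U_2$.

\begin{prop}\label{prop:glue}
\hfill
\begin{itemize}
\item[\textbf{(a)}] At each point of $X\cap U_1\cap U_2$ the pair $(s_1,s_2)$ is unobstructed, and its tangent module $T'$ satisfies $\cF^{m_1+m_2}/T'\cong T(\hat\sigma)$.
\item[\textbf{(b)}] If $(s_1,s_2)$ has a versal chart near $K_1\cap K_2$, then $\sigma$ has a versal chart near $K_1\cup K_2$.
\end{itemize}
\end{prop}
\begin{proof}
For (a), the module $T'$ is the kernel of the surjection
\[(\partial_s\Phi_1,-\partial_s\Phi_2):\cF^{m_1}\oplus\cF^{m_2}\to T(\hat\sigma).\]
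Given $(v_1,v_2)\in T'$, apply Lemma~\ref{lem:lift} to $\Phi_2$ and the deformation $\Phi_1(x,\hat s_1+\tau v_1)$. It writes this deformation as $\Phi_2(x,\hat s_2+\tau v_2+\cdots)$, which proves unobstructedness.

For (b), put $K_0=K_1\cap K_2$. If $K_0$ is empty we shrink the two charts and take their disjoint union. Otherwise let $(W_0,(\pi_1,\pi_2),s_0)$ be a Euclidean versal chart for $(s_1,s_2)$ near $K_0$, so that $\Phi_1\pi_1=\Phi_2\pi_2$. The projections $T'\to\cF^{m_i}$ are onto, because both $\Phi_1$ and $\Phi_2$ are versal. Hence $\pi_1$ and $\pi_2$ are submersions along $s_0(K_0)$.

The bundles $s_0^*\ker d\pi_i$ are stably trivial, so they become trivial when we multiply $W_0$ by a Euclidean space. By Lemma~\ref{lem:straight} there are then analytic isomorphisms $\theta_i=(\pi_i,u_i)$ from one neighborhood of $s_0(K_0)$ onto open sets $O_i\subset W_i\times\R^{l_i}$.

Let $\kappa$ be a cutoff function on $M$, equal to $1$ near $K_0$ and supported close to $K_0$. Replace $W_i$ by $W_i\times\R^{l_i}$, with $\Phi_i$ independent of the new variables, and replace $s_i$ by
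\[(1-\kappa)\,(s_i,0)+\kappa\,\theta_is_0 .\]
The first component of this section has the same Taylor series as $s_i$ along $X$. So after shrinking $U_i$ we still have a versal chart near $K_i$. Now $\theta=\theta_2\theta_1^{-1}:O_1\to O_2$ is an analytic isomorphism over $M$ with $\Phi_2\theta=\Phi_1$. Over a neighborhood $V$ of $K_0$, the section $s_1$ takes values in $O_1$ and $\theta s_1=s_2$.

Choose open sets $V_i$ with $K_i\subset V_i\subset U_i$ and $\overline{V_1}\cap\overline{V_2}\subset V$. Let $W_1'$ be the open subset of $W_1|_{V_1}$ obtained by removing the points over $\overline{V_2}$ which are not in $O_1$. It contains $s_1(V_1)$. Let $W_2'=W_2|_{V_2}$. We glue $W_1'$ to $W_2'$ by $\theta$, along the whole part of $W_1'$ that lies over $V_2$.

The result is Hausdorff. Indeed, the pairs $(w_1,w_2)\in W_1'\times W_2'$ with the same image in $M$ form a closed set, and $\theta(w_1)$ is defined and continuous on all of it. So the graph of the gluing map is closed. The maps $\Phi_i$ and the sections $s_i$ glue to a versal chart over $V_1\cup V_2$.
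\end{proof}

\subsection{The global theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Lemma~\ref{lem:lift} shows that (ii) implies (i). Assume (i). By Lemma~\ref{lem:straight} it suffices to find a versal chart near $K$. Theorem~\ref{thm:local}, with $\omega$ the distance to $X$, and Proposition~\ref{prop:open} give a versal chart near each point of $K$.

Let $k$ be the maximum, over the points of $K$, of the projective dimension of $\cF^N/T(\hat\sigma)$, counting the zero module as free. By Hilbert's syzygy theorem $k\leq\dim M$. We argue by induction on $k$, for all systems at once.

Suppose $k=0$. By Proposition~\ref{prop:open}, the local map $\Phi$ at a point $x\in K$ has constant rank. After shrinking, its image is an analytic submanifold $S_x\subset Y$ which submerses to $M$, and the inclusion of $S_x$ is again a versal chart near $x$. Let $x'\in X$ be close to $x$. By Lemma~\ref{lem:lift}, the germ of $S_x$ at $\sigma(x')$ contains the image of every family through the Taylor series of $\sigma$ at $x'$. This characterizes the germ. So the submanifolds $S_x$ have the same germs along $\sigma(K)$, and by compactness they glue to an analytic submanifold $S$ near $\sigma(K)$.

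Let $s$ be the composition of $\sigma$ with a smooth fiberwise retraction onto $S$. Locally $\sigma$ agrees with a section of $S$ to infinite order along $X$. Hence $s$ and $\sigma$ have the same Taylor series along $X$ near $K$, and $S$ with this section is a versal chart.

Suppose $k\geq1$. Write $K$ as a finite union of compact sets, each of which has a versal chart, and add them one at a time. By Proposition~\ref{prop:glue}(a), each comparison system that arises is unobstructed. Its invariant is the maximal projective dimension of $T(\hat\sigma)$ over a subset of $K$, which is at most $k-1$. It has a versal chart by induction, so Proposition~\ref{prop:glue}(b) applies. This proves (ii).

For the last assertion, approximate $a$ by analytic maps $a_\nu$ on a compact neighborhood of $K$. For large $\nu$ the sections $\Phi(x,a_\nu(x))$ are analytic solutions there, and they converge to $\sigma$.
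\end{proof}

\section{The approximation theorem for $L_\infty$ spaces}\label{sec:spaces}

In this section we show that Theorem~\ref{thm:main2} applies to \'etale morphisms, and then prove Theorem~\ref{thm:main}.

\subsection{\'Etale morphisms are unobstructed}
We describe $\bM=(M,\fg)$ by its sheaf of functions $\cA$, the sections of $\sym(\fg[1]^\vee)$. This is a sheaf of graded commutative algebras in non-positive degrees. The brackets are encoded in a differential $Q$, and morphisms of $L_\infty$ spaces correspond to morphisms of these sheaves of dg algebras.

\emph{Coordinates} at a zero $p$ consist of coordinates on $M$ vanishing at $p$ and a homogeneous frame of $\fg[1]^\vee$. They generate a $Q$-stable ideal $\fm$ of the stalk, and the complex $\fm/\fm^2$ is dual to $T_p\bM$. By the usual inverse function theorem and induction on the degree, any homogeneous lifts of a basis of $\fm/\fm^2$ can serve as coordinates. The space $\bM$ is \emph{minimal} at $p$ if $T_p\bM$ has zero differential.

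Let $\bM$ and $\bM'$ be analytic. Let $Y\to M\times M'$ be the analytic vector bundle whose fiber at $(x,x')$ consists of the degree zero maps $\bigoplus_{k\geq1}\sym^k(\fg[1]|_x)\to\fg'[1]|_{x'}$. It has finite rank for degree reasons. The $L_\infty$ homomorphism equations involve no derivatives, so they define an analytic system on $Y\to M$. Its smooth (analytic) solutions are the smooth (analytic) morphisms $\bM\to\bM'$.

\begin{prop}\label{prop:etale}
A smooth morphism $\ff:\bM\to\bM'$ which is \'etale at a zero $p$ is unobstructed at $p$.
\end{prop}
\begin{proof}
Let $A$ and $A'$ be the completions of the stalks of functions at $p$ and $f(p)$. The Taylor series of $\ff$ is a map of dg algebras $\varphi:A'\to A$. Its deformations are the continuous maps of dg algebras $A'\to A[[\tau]]$ reducing to $\varphi$. Its tangent module consists of the degree zero cocycles in the complex $\operatorname{Der}_\varphi(A',A)$ of continuous $\varphi$-derivations.

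The $\fm$-adic filtrations of $A$ and $A'$ are complete in each degree, and their graded pieces are the symmetric powers of the duals of the tangent complexes. Hence $\varphi$ is a quasi-isomorphism.

A derivation is determined by its values on the finitely many coordinates $\eta_i$ of $A'$. The element $Q\eta_i$ involves only coordinates of degree greater than that of $\eta_i$. So the derivations that vanish on all coordinates of degree greater than a given number form a subcomplex. This gives finite filtrations of $\operatorname{Der}(A',A')$ and $\operatorname{Der}_\varphi(A',A)$, whose graded pieces are sums of shifts of $A'$ and $A$ respectively. Composition with $\varphi$ is therefore a quasi-isomorphism between these complexes. Thus every tangent vector has the form
\[v=\varphi\circ\vartheta+Qh+hQ,\]
where $\vartheta$ is a degree zero derivation of $A'$ commuting with $Q$, and $h$ is a $\varphi$-derivation of degree $-1$.

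We integrate the second part by the usual gauge flow. For a map of graded algebras $\varphi_\tau:A'\to A[[\tau]]$, let $h_\tau$ be the $\varphi_\tau$-derivation with $h_\tau(\eta_i)=h(\eta_i)$, and put $D_\tau=Qh_\tau+h_\tau Q$. The equations
\[\partial_\tau\varphi_\tau(\eta_i)=D_\tau(\eta_i),\qquad\varphi_0=\varphi\]
determine $\varphi_\tau$ recursively in powers of $\tau$.

We check that $Q\varphi_\tau(\eta_i)=\varphi_\tau(Q\eta_i)$ by descending induction on the degree of $\eta_i$. In degree zero both sides vanish. In general, $\varphi_\tau$ commutes with $Q$ on the closed subalgebra generated by the coordinates of greater degree. On this subalgebra $D_\tau$ is therefore a $\varphi_\tau$-derivation, so it equals $\partial_\tau\varphi_\tau$. The subalgebra contains $Q\eta_i$, and hence
\[\partial_\tau\big(Q\varphi_\tau(\eta_i)-\varphi_\tau(Q\eta_i)\big)=(QD_\tau-D_\tau Q)(\eta_i)=0 .\]
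It follows that $\varphi_\tau\circ\exp(\tau\vartheta)$ is a deformation of $\varphi$ with tangent vector $v$.
\end{proof}

\subsection{Uniqueness of analytic models}
We will use three known facts about smooth $L_\infty$ spaces.
\begin{itemize}
\item[(1)] A morphism which is \'etale at $p$ is a local homeomorphism of zero loci at $p$. Indeed, it is locally a homotopy equivalence by \cite[Theorem 1.1]{AT}, and homotopies in the sense of that paper are stationary on zero loci.
\item[(2)] Near each zero $p$ of $\bM$ there is a morphism $\mathfrak r:\bM\to\bW$, \'etale at $p$, with $\bW$ minimal at the image of $p$. It is a homotopy inverse of the minimal chart of \cite[Theorem 1.3]{AT}.
\item[(3)] If $\bM$ and $\bM'$ are equivalent, there is a weak equivalence from a neighborhood of $Z(\bM)$ to $\bM'$. Indeed, $L_\infty$ spaces form a category of fibrant objects~\cite{BLX1}, so a zigzag can be taken to consist of trivial fibrations. Each of these has a section near the zero locus by \cite[Theorem B]{BLX2}.
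\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Proposition~\ref{prop:etale} and Theorem~\ref{thm:main2}, we can write $\ff=\Phi(x,a(x))$ near the closure of a relatively compact neighborhood $U$ of $Z(\bM)$. Choose analytic maps $a_\nu\to a$ and put
\[\ff_{\nu,\tau}=\Phi\big(x,\,a+\tau(a_\nu-a)\big),\qquad\tau\in I=(-1,2).\]
For large $\nu$ these are morphisms $\bM|_U\to\bM'$, and they converge to $\ff$ uniformly in $\tau$. We have $\ff_{\nu,0}=\ff$, and $\ff_{\nu,1}$ is analytic. Acyclicity is an open condition on finite complexes of finite dimensional vector spaces, and $Z(\bM)$ is compact. Applying this to the cones of the tangent maps, we see that for large $\nu$ every $\ff_{\nu,\tau}$ is \'etale at all zeros.

Fix such a $\nu$. The morphism $\bM|_U\times I\to\bM'\times I$ given by $(\ff_{\nu,\tau},\tau)$ is also \'etale. By (1), the induced map
\[Z(\bM)\times[0,1]\to Z(\bM')\times[0,1]\]
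is a local homeomorphism of compact Hausdorff spaces, so the cardinality of its fibers is locally constant. This cardinality is one at $\tau=0$, hence everywhere. Thus $\ff_{\nu,\tau}$ is a weak equivalence for all $\tau\in[0,1]$. The last assertion of (a) follows from (3).
\end{proof}

\subsection{Existence of analytic models}
We first replace the local equivalences by isomorphisms.

\begin{lem}\label{lem:strict}
Let $p$ be a zero of a smooth $L_\infty$ space $\bM$. If some neighborhood of $p$ is smoothly equivalent to an analytic $L_\infty$ space, then some neighborhood of $p$ is smoothly isomorphic to one.
\end{lem}
\begin{proof}
We work with germs. Take $\mathfrak r:\bM\to\bW$ as in (2). Since $\bW$ is minimal, $\mathfrak r$ identifies the dual of its tangent complex with a space $H\subset\fm/\fm^2$ of cocycles representing the cohomology. Choose a graded complement $C$ to the cocycles, so that
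\[\fm/\fm^2=H\oplus C\oplus QC,\]
and lift a homogeneous basis of $C$ to functions $c_i$. The pullbacks of coordinates on $\bW$, together with the $c_i$ and $Qc_i$, are coordinates on $\bM$. They give an isomorphism $\bM\cong\bW\times\bK$, where $\bK$ is the linear $L_\infty$ space with coordinates $c_i,c_i'$ and $Qc_i=c_i'$.

By (3) there are an analytic germ $\bA$ and a smooth \'etale morphism $\bA\to\bM$. Decompose $\fm/\fm^2$ for $\bA$ in the same way, and choose analytic lifts $c_i$ there. The ideal generated by the $c_i$ and $Qc_i$ is $Q$-stable. It defines a minimal analytic $L_\infty$ space $\bA_0$ whose inclusion in $\bA$ is \'etale. The composition $\bA_0\to\bW$ is \'etale between minimal germs, so it is an isomorphism. Hence $\bM\cong\bA_0\times\bK$.
\end{proof}

An \emph{analytic structure} on $\bM$ over an open set $U$ is a subsheaf of dg algebras $\cA^{\rm an}\subset\cA|_U$ which is locally the sheaf of analytic functions, under some smooth isomorphism with an analytic $L_\infty$ space.

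Such an isomorphism then exists over all of $U$. Indeed, the degree zero part of $\cA^{\rm an}$ makes $U$ an analytic manifold. In each negative degree, $\cA^{\rm an}$ is the sheaf of sections of an analytic vector bundle, in which the products of elements of negative degree span a subbundle. Analytic complements to these subbundles freely generate $\cA^{\rm an}$ over the analytic functions, and $\cA|_U$ over the smooth functions.

We can now finish, by the argument that is classically used to glue analytic structures on a manifold.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:strict}, $Z(\bM)$ is a finite union of compact sets, each of which has a neighborhood with an analytic structure. So let $\cA_1$ and $\cA_2$ be analytic structures over neighborhoods $U_1$ and $U_2$ of compact sets $K_1,K_2\subset Z(\bM)$. It suffices to construct an analytic structure near $K_1\cup K_2$.

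Over $U_1\cap U_2$ we have two analytic $L_\infty$ spaces $\bM_1$ and $\bM_2$, and the identity of $\bM$ is a smooth isomorphism $\bM_1\to\bM_2$. By Proposition~\ref{prop:etale} and Theorem~\ref{thm:main2}, it equals $\Phi(x,a(x))$ on a neighborhood $V\subset U_1\cap U_2$ of $K_1\cap K_2$. Choose a cutoff function $\kappa$ with compact support in $V$, equal to $1$ near $K_1\cap K_2$. Choose maps $a_\nu\to a$ that are analytic for the first structure, and put
\[\mathfrak e=\Phi\big(x,\,a+\kappa\,(a_\nu-a)\big).\]
For large $\nu$ this is a smooth morphism. It is the identity outside the support of $\kappa$, so it extends to an endomorphism of $\bM$. As $\nu\to\infty$ it tends to the identity in $C^\infty$. For large $\nu$ it is therefore an automorphism of $\bM$, and it preserves $U_2$.

Near $K_1\cap K_2$, the morphism $\mathfrak e$ is an analytic local isomorphism from $\bM_1$ to $\bM_2$. So $\mathfrak e^*\cA_2$ is an analytic structure over $U_2$ which coincides with $\cA_1$ on a neighborhood $V'$ of $K_1\cap K_2$. Choose neighborhoods $V_i\subset U_i$ of $K_i$ with $V_1\cap V_2\subset V'$. Then $\cA_1|_{V_1}$ and $\mathfrak e^*\cA_2|_{V_2}$ glue to an analytic structure over $V_1\cup V_2$.
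\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} Amorim, L.; Tu, J., \emph{The inverse function theorem for curved L-infinity spaces.} J. Noncommut. Geom. 16 (2022), no. 4, 1445--1477.

\bibitem{Art} Artin, M., \emph{On the solutions of analytic equations.} Invent. Math. 5 (1968), 277--291.

\bibitem{BFR} Baro, E.; Fernando, J. F.; Ruiz, J. M., \emph{Approximation on Nash sets with monomial singularities.} Adv. Math. 262 (2014), 59--114.

\bibitem{BLX1} Behrend, K.; Liao, H.-Y.; Xu, P., \emph{Derived differentiable manifolds.} arXiv:2006.01376, 2020.

\bibitem{BLX2} Behrend, K.; Liao, H.-Y.; Xu, P., \emph{On the structure of \'etale fibrations of $L_\infty$-bundles.} arXiv:2307.08179, 2023.

\bibitem{BBK} Belitskii, G.; Boix, A. F.; Kerner, D., \emph{Approximation results of Artin--Tougeron-type for general filtrations and for $C^r$-equations.} arXiv:1907.09736, 2019.

\bibitem{BH} Bruns, W.; Herzog, J., \emph{Cohen--Macaulay rings.} Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

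\bibitem{BE} Buchsbaum, D.; Eisenbud, D., \emph{What makes a complex exact?} J. Algebra 25 (1973), 259--268.

\bibitem{Car} Carchedi, D., \emph{Derived manifolds as differential graded manifolds.} arXiv:2303.11140, 2023.

\bibitem{CRS} Coste, M.; Ruiz, J. M.; Shiota, M., \emph{Approximation in compact Nash manifolds.} Amer. J. Math. 117 (1995), 905--927.

\bibitem{Cos} Costello, K., \emph{A geometric construction of the Witten genus, II.} arXiv:1112.0816, 2011.

\bibitem{Dr} Drinfeld, V., \emph{On the Grinberg--Kazhdan formal arc theorem.} arXiv:math/0203263, 2002.

\bibitem{FS} Fichou, G.; Shiota, M., \emph{Analytic equivalence of normal crossing functions on a real analytic manifold.} arXiv:0811.4569, 2008.

\bibitem{For} Forstneri\v c, F., \emph{Stein manifolds and holomorphic mappings.} Second edition, Springer, 2017.

\bibitem{Gr} Grauert, H., \emph{On Levi's problem and the imbedding of real-analytic manifolds.} Ann. of Math. 68 (1958), 460--472.

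\bibitem{Hor} H\"ormander, L., \emph{The analysis of linear partial differential operators I.} Second edition, Springer, 1990.

\bibitem{Mal} Malgrange, B., \emph{Ideals of differentiable functions.} Oxford University Press, 1966.

\bibitem{Mor} Morrey, C. B., \emph{The analytic embedding of abstract real-analytic manifolds.} Ann. of Math. 68 (1958), 159--201.

\bibitem{Pl} P{\l}oski, A., \emph{Note on a theorem of M. Artin.} Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 22 (1974), 1107--1109.

\bibitem{Sh} Shiota, M., \emph{Equivalence of differentiable mappings and analytic mappings.} Publ. Math. IH\'ES 54 (1981), 37--122.

\bibitem{Tou} Tougeron, J.-C., \emph{Solutions d'un syst\`eme d'\'equations analytiques r\'eelles et applications.} Ann. Inst. Fourier 26 (1976), no. 3, 109--135.

\bibitem{Tu} Tu, J., \emph{Homotopy L-infinity spaces.} arXiv:1411.5115, 2014.

\bibitem{Wh} Whitney, H., \emph{Differentiable manifolds.} Ann. of Math. 37 (1936), 645--680.

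\end{thebibliography}

\end{document}
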